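\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
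\DeclareMathOperator{\NS}{NS}
\numberwithin{equation}{section}

\title[Chevalley-Weil for hypersurfaces]{A short proof of the Chevalley-Weil formula for hypersurfaces in $\mathbf{P}^n$-bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J27, 14C30, 14L30}

\begin{document}

\begin{abstract}
Let $X'$ be the base change, along a Galois cover of complex curves with group $G$, of a hypersurface in a projective bundle. A theorem of Kloosterman expresses the $\C[G]$-module $H^{p,q}(X')$ in terms of a few standard representations when $X'$ is smooth or is a surface with ADE singularities. We give a short proof, which yields closed formulas for the coefficients and does not require the bundle to split. We also make a necessary correction to the statement, in which one representation has to be distinguished from its dual.

As an application we recover P\'al's result on the Mordell-Weil group of a base changed elliptic surface.
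\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
Let $f:C'\to C$ be a Galois cover of smooth connected projective complex curves, with group $G$ and with $s$ branch points, and put $e=2-2g(C)-s$. Let $E/\C(C)$ be a non-isotrivial elliptic curve with good reduction at the branch points, whose conductor and minimal discriminant have degrees $c_E$ and $d_E$. P\'al \cite{PalMW} obtained a bound for Mordell-Weil ranks in characteristic zero from the fact that
\begin{equation}\label{eqnPal}
E(\C(C'))\otimes\C \ \mbox{ is a quotient of }\ \C[G]^{\oplus (c_E-d_E/6-e)}.
\end{equation}
Kloosterman \cite{Klo} reproved this by means of a general theorem on the cohomology of base changed hypersurfaces in projective bundles. The aim of this paper is to give a short proof of that theorem.

The proof in \cite{Klo} goes through the complement of the hypersurface. Its cohomology is found with the Gysin sequence and the hard Lefschetz theorem, its Hodge filtration is described by closed logarithmic forms, and these are resolved by forms with poles of increasing order. Singular surfaces are handled with Steenbrink's comparison of Du Bois and Barlet differentials \cite{SteAdj}.

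We work on the hypersurface itself and need none of these steps. The conormal sequence expresses its sheaves of differential forms through its ideal sheaf $\cI$ and the forms on the ambient space. The identity
\begin{equation}\label{eqnKey}
\frac{1-\cI}{1+y\cI}=1+(1+y)\sum_{j\geq 1}(-1)^j\,\cI^j y^{j-1}
\end{equation}
then reduces all their Euler characteristics at once to the ranks and degrees of some vector bundles on $C$. For a singular surface the same calculation applies, and the correction term is the cokernel of the dual of the conormal map. The only Hodge theory involved is the Hodge decomposition of a projective orbifold.

To state the result, write $K(\C[G])$ for the Grothendieck group of finite-dimensional representations of $G$, and $\alpha^*$ for the dual of $\alpha\in K(\C[G])$. For a coherent $G$-sheaf $\cF$ put $\chi_G(\cF)=\sum_q(-1)^q[H^q(\cF)]$. If $X'$ is a $G$-stable hypersurface in a smooth $G$-variety $\Ps$, let $\Sigma$ be its singular scheme, defined locally by an equation of $X'$ and its partial derivatives, and put
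\[ \cT=K_{\Ps}(2X')|_{\Sigma}. \]
The stalks of $\cT$ are isomorphic to the Tjurina algebras of $X'$. The twist fixes the $G$-action. It is the action that $\cT$ carries in the proof of \cite[Proposition 3.10]{Klo}, where it arises as a quotient of $K_{\Ps}(2X')$.

\begin{theorem}\label{mainThm}
Let $\cE$ be a vector bundle of rank $r$ and $\cN$ a line bundle on $C$. Let $X\subset\Ps(\cE)$ be a hypersurface in $|\cO(m)\otimes\cN|$. Suppose that $X'=X\times_C C'$ is smooth, or that $r=3$ and $X'$ has only ADE singularities. Suppose also that $H^i(X',\C)\cong H^i(\Ps(f^*\cE),\C)$ for $i\leq r-2$. Then
\[ [H^{p,q}(X')]=a[\C[G]]+b\,\chi_G(\cO_{C'})+b'\chi_G(\cO_{C'})^*+c[\C]+d[H^0(\cT)] \]
in $K(\C[G])$, for explicit integers $a,b,b',c,d$ that depend only on $p$, $q$, $r$, $m$, $\deg\cE$ and $\deg\cN$.
\end{theorem}

The integers are given in Theorem~\ref{thmExplicit}. Theorem~\ref{mainThm} is \cite[Theorem 1.2]{Klo} (we refer throughout to the arXiv version), without the assumption that $\cE$ is a sum of line bundles, and with two corrections.

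First, \cite{Klo} has a single term in place of our second and third terms, because $\chi_G(K_{C'})$ is identified there with $-\chi_G(\cO_{C'})$. Serre duality gives $-\chi_G(\cO_{C'})^*$. The four-term identity of \cite{Klo} follows from ours if $H^0(K_{C'})$ is self-dual, and it always holds for the underlying real representations. In general it is false. Remark~\ref{rmkDual} gives a counterexample, and shows that Theorem~\ref{mainThm} yields four-term expressions whenever they exist for all $p,q$.

Second, $\deg\cN$ has to be listed among the parameters: a smooth surface of bidegree $(\ell,3)$ in $\Ps^1\times\Ps^2$, with $\ell\geq1$, has $h^{2,0}=\ell-1$.

The ingredients of our proof have earlier sources. Computing Hodge numbers of a hypersurface from its virtual cotangent bundle is Hirzebruch's method \cite{Hir}; see \cite{MSS} for singular hypersurfaces. Lemma~\ref{lemCurve} is a mild extension of \cite[Lemma 5.6]{PalManCst}, and the idea of reducing to that lemma through the Euler sequence is taken from \cite{Klo}. The sequence (\ref{eqnNormal}) is a twist of the usual normal sequence of a hypersurface. It takes over the role that the results of \cite{SteAdj} play in \cite{Klo}.

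The formula of Chevalley and Weil for curves \cite{CW} has several other extensions. Ellingsrud and L{\o}nsted \cite{EL} studied $\chi_G$ by equivariant $K$-theory, and Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS} developed equivariant Hirzebruch classes of singular varieties. Recently Liu and Lyu \cite{LL} derived a Chevalley-Weil formula for compact complex manifolds from the Atiyah-Singer fixed point theorem. This applies to $X'$ when $X'$ is smooth. We use no fixed point theorem and no characteristic classes.

Section~\ref{secBundles} contains two lemmas on equivariant Euler characteristics, and Section~\ref{secHpq} the proof of Theorem~\ref{mainThm}. In Section~\ref{secWei} we specialize to Weierstrass models and deduce (\ref{eqnPal}).

\section{Euler characteristics and projective bundles}\label{secBundles}
Put $n=r-1=\dim X'$. Let $\varphi:\Ps=\Ps(f^*\cE)\to C'$ be the bundle of one-dimensional quotients, so that $\varphi_*\cO(1)=f^*\cE$. We abbreviate $\gamma=\chi_G(\cO_{C'})$. Then $\chi_G(K_{C'})=-\gamma^*$ and
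\begin{equation}\label{eqnCurve}
[H^{0,1}(C')]=[\C]-\gamma,\qquad [H^{1,0}(C')]=[\C]-\gamma^*,
\end{equation}
while $G$ acts trivially on $H^{0,0}(C')$ and $H^{1,1}(C')$.

If $n=0$ or $m=0$, then $X$ is the preimage of a divisor on $C$ of degree $\ell=\deg\cN+m\deg\cE$. Since $X'$ is reduced, it consists of $\ell$ free $G$-orbits of fibers of $\varphi$, and Theorem~\ref{mainThm} is clear. From now on we assume $n,m\geq 1$.

\begin{lemma}\label{lemCurve}
Let $\cV$ be a vector bundle on $C$ and $\cM$ a $G$-equivariant line bundle on $C'$. Then
\[ \chi_G(f^*\cV\otimes\cM)=\rank(\cV)\,\chi_G(\cM)+\deg(\cV)\,[\C[G]]. \]
\end{lemma}
\begin{proof}
Choose rational sections of $\cV$ that form a basis at the generic point and at every branch point. They generate a trivial bundle $\cV_0$. Put $\cW=\cV\cap\cV_0$. Then $\cV/\cW$ and $\cV_0/\cW$ are torsion sheaves supported away from the branch points, and $\deg\cV$ is the length of the first minus the length of the second. If $\cF$ is such a torsion sheaf, of length $l$, then $G$ acts freely on the support of $f^*\cF\otimes\cM$, so $\chi_G(f^*\cF\otimes\cM)=l[\C[G]]$. The lemma follows because $f^*$ is exact and $\chi_G$ is additive.
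\end{proof}

\begin{notation}
Let $\cI=(\varphi^*f^*\cN^{-1})(-m)$ be the ideal sheaf of $X'$. For $i\geq 0$ and $j\geq 1$ put
\[ \cB_{ij}=(\varphi^*f^*{\wedge^i}\cE)(-i)\otimes\cI^{j},\qquad
\rho_{ij}=\binom{r}{i}\binom{i+jm-1}{n}. \]
These sheaves are pulled back from $\Ps(\cE)$ and carry the induced $G$-action. Finally, put
\[ \kappa=\deg\cN+\frac{m}{r}\deg\cE. \]
\end{notation}

\begin{lemma}\label{lemB}
The number $j\kappa\rho_{ij}$ is an integer, and for $\cM$ as above
\[ \chi_G(\cB_{ij}\otimes\varphi^*\cM)=(-1)^n\rho_{ij}\bigl(\chi_G(\cM)-j\kappa[\C[G]]\bigr). \]
\end{lemma}
\begin{proof}
Put $k=i+jm$, which is positive. By \cite[Exercise III.8.4]{Har}, flat base change and the projection formula, the direct images of $\cB_{ij}$ under $\varphi$ vanish in degrees other than $n$, and $R^n\varphi_*\cB_{ij}=f^*\cV$ with
\[ \cV={\wedge^i}\cE\otimes\cN^{-j}\otimes(\Sym^{k-r}\cE\otimes\det\cE)^*. \]
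Here a negative symmetric power is zero. The rank of $\cV$ is $\rho_{ij}$. If $\cV\neq0$, its slope $\deg\cV/\rank\cV$ equals $(i-k)\deg(\cE)/r-j\deg\cN=-j\kappa$. Now apply the Leray spectral sequence and Lemma~\ref{lemCurve}.
\end{proof}

\section{The $\C[G]$-module $H^{p,q}(X')$}\label{secHpq}
We calculate in the Grothendieck ring of $G$-equivariant vector bundles on $\Ps$, and denote a bundle and its class by the same symbol. Recall that $\lambda_y(\cF)=\sum_i({\wedge^i}\cF)y^i$ is multiplicative in short exact sequences. Define classes $\Lambda^p$ by
\[ \sum_{p\geq0}\Lambda^py^p=\frac{\lambda_y(\Omega^1_{\Ps})}{1+y\cI}. \]
In particular $\Lambda^0=1$ and $\Lambda^1=\Omega^1_{\Ps}-\cI$.

\begin{notation}
With sums over all $i\geq0$ and $j\geq1$ such that $i+j=p+1$, put
\[ h_p=\sum(-1)^i\rho_{ij},\qquad u_p=\sum(-1)^ij\rho_{ij}. \]
Thus $h_{-1}=u_{-1}=0$, and $\kappa u_p\in\Z$ by Lemma~\ref{lemB}. For $p\geq0$ put
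\[ \Delta_p=\kappa(u_p-u_{p-1})[\C[G]]-h_p\gamma-h_{p-1}\gamma^*. \]
\end{notation}

The following calculation does not depend on the singularities of $X'$.

\begin{proposition}\label{prpVirtual}
We have $\chi_G(\Lambda^p|_{X'})=\chi_G(\Omega^p_{\Ps})+(-1)^{n-p}\Delta_p$.
\end{proposition}
\begin{proof}
The sequence $0\to\cI\to\cO_{\Ps}\to\cO_{X'}\to0$ shows that the left hand side is $\chi_G((1-\cI)\Lambda^p)$. The equivariant exact sequences
\begin{gather*}
0\to\varphi^*K_{C'}\to\Omega^1_{\Ps}\to\Omega^1_{\varphi}\to0,\\
0\to\Omega^1_{\varphi}\to(\varphi^*f^*\cE)(-1)\to\cO_{\Ps}\to0
\end{gather*}
give $(1+y)\lambda_y(\Omega^1_{\Ps})=(1+y\varphi^*K_{C'})\,\lambda_y((\varphi^*f^*\cE)(-1))$. Multiplying (\ref{eqnKey}) by $\lambda_y(\Omega^1_{\Ps})$ we therefore get
\[ \sum_{p\geq0}(1-\cI)\Lambda^py^p=\lambda_y(\Omega^1_{\Ps})+(1+y\varphi^*K_{C'})\sum_{i\geq0,\,j\geq1}(-1)^j\cB_{ij}\,y^{i+j-1}. \]
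Take the coefficient of $y^p$ and apply $\chi_G$. By Lemma~\ref{lemB}, the terms $\cB_{ij}$ with $i+j=p+1$ contribute $(-1)^{n-p}(\kappa u_p[\C[G]]-h_p\gamma)$. The terms $\cB_{ij}\otimes\varphi^*K_{C'}$ with $i+j=p$ contribute $-(-1)^{n-p}(\kappa u_{p-1}[\C[G]]+h_{p-1}\gamma^*)$.
\end{proof}

ADE singularities are quotient singularities, so the Hodge theory of orbifolds applies to $X'$. We use it in the following form, see \cite[Section 1]{SteVan} or \cite[Section 2.5]{PSbook}. Let $Y$ be an $n$-dimensional projective variety with only quotient singularities, and let $\iota:U\to Y$ be the inclusion of its smooth locus. Then $H^k(Y)$ is pure of weight $k$, there is a canonical isomorphism
\begin{equation}\label{eqnHodge}
H^{p,q}(Y):=\Gr_F^pH^{p+q}(Y,\C)\cong H^q(Y,\iota_*\Omega^p_U),
\end{equation}
and Poincar\'e duality identifies $H^{n-p,n-q}(Y)$ with $H^{p,q}(Y)^*$. These identifications commute with automorphisms of $Y$.

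For the rest of this section $X'$ is as in Theorem~\ref{mainThm}. Put $\delta_1=1$, and $\delta_p=0$ for $p\neq1$.

\begin{lemma}\label{lemActual}
For $0\leq p<n$ we have
\[ \sum_q(-1)^q[H^{p,q}(X')]=\chi_G(\Lambda^p|_{X'})+\delta_p[H^0(\cT)]. \]
\end{lemma}
\begin{proof}
Let $\iota:U\to X'$ be the smooth locus. By (\ref{eqnHodge}) the left hand side is $\chi_G(\iota_*\Omega^p_U)$. Consider the conormal sequence
\[ 0\to\cI|_{U}\to\Omega^1_{\Ps}|_{U}\to\Omega^1_{U}\to0. \]
If $X'$ is smooth it gives $\Lambda^p|_{X'}=\Omega^p_{X'}$. Since $\cT=0$, this settles the smooth case.

Now let $X'$ be a surface with ADE singularities. It is normal, so $\iota_*\cO_U=\cO_{X'}$, which settles $p=0$. For $p=1$, dualize the map $\cI|_{X'}\to\Omega^1_{\Ps}|_{X'}$ and tensor it with the dualizing line bundle $\omega=K_{\Ps}(X')|_{X'}$. We claim that the resulting map $\partial$ fits in an equivariant exact sequence
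\begin{equation}\label{eqnNormal}
0\to\iota_*\Omega^1_U\to(\Omega^1_{\Ps})^*\otimes\omega\stackrel{\partial}{\longrightarrow}\cI^*\otimes\omega\to\cT\to0.
\end{equation}
Indeed, $\partial$ is given locally by the partial derivatives of an equation of $X'$, so its cokernel is $\cT$. Over $U$ its kernel is $T_U\otimes\Omega^2_U$, which contraction identifies with $\Omega^1_U$. Sections of vector bundles on a normal surface extend uniquely across finite sets, so $\ker\partial=\iota_*(\ker\partial|_U)$. This proves the claim.

From (\ref{eqnNormal}) and Serre duality for its two middle terms we obtain
\[ \chi_G(\iota_*\Omega^1_U)=\chi_G(\Lambda^1|_{X'})^*+[H^0(\cT)]. \]
It remains to see that $\chi_G(\Lambda^1|_{X'})$ is self-dual. For $n=2$ we have
\[ h_1=\binom{2m-1}{2}-3\binom{m}{2}=\binom{m-1}{2}=h_0. \]
The two sequences in the proof of Proposition~\ref{prpVirtual} give $\chi_G(\Omega^1_{\Ps})=-\gamma^*-\gamma$, since all direct images of $\cO(-1)$ vanish. By that proposition, $\chi_G(\Lambda^1|_{X'})$ is therefore a combination of the self-dual classes $[\C[G]]$ and $\gamma+\gamma^*$.
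\end{proof}

Let $Q=C'\times\Ps^{n-1}$, with $G$ acting on the first factor. The K\"unneth formula and the projective bundle formula give isomorphisms of $\C[G]$-modules
\begin{equation}\label{eqnQ}
\begin{aligned}
H^{p,q}(Q)&\cong\bigoplus_{k=0}^{n-1}H^{p-k,q-k}(C'),\\
H^{p,q}(\Ps)&\cong\bigoplus_{k=0}^{n}H^{p-k,q-k}(C').
\end{aligned}
\end{equation}
In particular $H^{p,q}(Q)\cong H^{p,q}(\Ps)$ for $p<n$. In view of (\ref{eqnCurve}) and (\ref{eqnQ}), the next statement proves Theorem~\ref{mainThm} and determines its coefficients.

\begin{theorem}\label{thmExplicit}
For $p,q\geq0$ we have
\[ [H^{p,q}(X')]-[H^{p,q}(Q)]=
\begin{cases}
0&\mbox{if } p+q\neq n,\\
\Delta_p-\delta_p[H^0(\cT)]&\mbox{if } p+q=n \mbox{ and } p<n,\\
\Delta_0^*&\mbox{if } (p,q)=(n,0).
\end{cases} \]
\end{theorem}
\begin{proof}
We first check that the isomorphisms assumed in Theorem~\ref{mainThm} are given by restriction. The ring $H^*(\Ps)$ is free over $H^*(C')$ on $1,\xi,\dots,\xi^n$, where $\xi$ is the class of $\cO(1)$. The class of $X'$ lies in $m\xi+H^2(C')$, so multiplication by it is injective on $H^i(\Ps)$ for $i<n$. This multiplication factors through the restriction $H^i(\Ps)\to H^i(X')$. Hence restriction is injective for $i<n$, and bijective by our assumption.

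Restriction respects the $G$-action and the Hodge structure, so $H^{p,q}(X')\cong H^{p,q}(Q)$ for $p+q<n$. Since $X'$ and $Q$ both have dimension $n$, Poincar\'e duality gives the same for $p+q>n$.

Now let $p<n$. Then $\chi_G(\Omega^p_{\Ps})=\sum_q(-1)^q[H^{p,q}(Q)]$, so Lemma~\ref{lemActual} and Proposition~\ref{prpVirtual} give
\[ \sum_q(-1)^q\bigl([H^{p,q}(X')]-[H^{p,q}(Q)]\bigr)=(-1)^{n-p}\Delta_p+\delta_p[H^0(\cT)]. \]
Only the term $q=n-p$ survives on the left, and the last term on the right vanishes unless $n=2$ and $p=1$. This proves the second case. The case $(n,0)$ is dual to the case $(0,n)$.
\end{proof}

\begin{remark}\label{rmkDual}
The term $\gamma^*$ cannot be omitted. Take $C'=\C/\Z[\sqrt{-1}]$, let $G$ be generated by multiplication by $\sqrt{-1}$, and let $X\subset C\times\Ps^2$ be the product of $C=C'/G$ with a line. Then $X'=C'\times\Ps^1$ satisfies all hypotheses, $\cT=0$, and $H^{1,0}(X')$ is a character $\psi$ of order four. In each of $[\C[G]]$, $[\C]$ and $\gamma=[\C]-\psi^3$ the characters $\psi$ and $\psi^2$ have equal multiplicity. So $\psi$ is not a combination of these classes.

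This is the only obstruction for $r\geq3$. There $[H^{1,0}(X')]=[\C]-\gamma^*$, so a four-term expression as in \cite{Klo} exists for $H^{1,0}(X')$ exactly when one exists for $\gamma^*$. Substituting it in Theorem~\ref{mainThm} then gives one for every $H^{p,q}(X')$. In $K(\R[G])$ the classes $\gamma$ and $\gamma^*$ have the same image, so there the four-term identity always holds, with coefficient $b+b'$.
\end{remark}

\section{The cohomology of Weierstrass models}\label{secWei}
We refer to \cite{MiES} for the standard facts on elliptic surfaces used in this section. Let $E/\C(C)$ be an elliptic curve with $d_E>0$. Its minimal Weierstrass model $W$ is a hypersurface as in Theorem~\ref{mainThm}, with
\[ \cE=\cO\oplus\cL^{-2}\oplus\cL^{-3},\qquad m=3,\qquad \cN=\cL^6,\qquad \deg\cL=d_E/12. \]
Suppose that $E$ has good or multiplicative reduction at each branch point of $f$. Then $W'=W\times_CC'$ is again a minimal Weierstrass model, so it has only ADE singularities. Let $S'$ be its minimal resolution, and let $V$ be the permutation representation of $G$ on the exceptional curves. Then $H^2(S')=H^2(W')\oplus V$, with $V$ of type $(1,1)$.

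\begin{proposition}\label{prpWei}
In this situation
\begin{align*}
[H^{2,0}(W')]&=\deg(\cL)[\C[G]]+[H^0(K_{C'})]-[\C],\\
[H^{1,1}(W')]&=10\deg(\cL)[\C[G]]+[H^1(C',\C)]-[H^0(\cT)].
\end{align*}
If $E$ has good reduction at all branch points, then $[H^0(\cT)]$ and $[V]$ both equal $(d_E-c_E)[\C[G]]$, and hence
\[ [H^{1,1}(S')]=10\deg(\cL)[\C[G]]+[H^1(C',\C)]. \]
\end{proposition}
\begin{proof}
The first direct image of $\cO_{W'}$ on $C'$ is $f^*\cL^{-1}$, which has no nonzero sections. Hence $h^{0,1}(W')=g(C')$ and $H^1(W')\cong H^1(\Ps)$. So Theorem~\ref{thmExplicit} applies, with $\kappa=\deg\cL$, $h_0=h_1=u_0=1$ and $u_1=2\cdot10-9=11$. Together with (\ref{eqnCurve}) this gives the first two formulas.

In the case of good reduction $G$ permutes the singular points of $W'$ freely. The Tjurina number of an ADE singularity is the number of its exceptional curves. By Ogg's formula these numbers add up to $d_E-c_E$ on $W$.
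\end{proof}

\begin{remark}
The last formula does need good reduction, although \cite[Proposition 1.1]{Klo} allows semistable fibers. If $G=\Z/2\Z$ and there is an $I_1$ fiber over a branch point, then $W'$ has a singular point $x_1x_2=t^2$, with $G$ acting by $t\mapsto-t$. The stalk of $\cT$ is spanned by $dx_1\wedge dx_2\wedge dt/(x_1x_2-t^2)^2$ and is the sign character, whereas the class of the exceptional curve is invariant.
\end{remark}

\begin{corollary}[P\'al]
If $E$ has good reduction at all branch points of $f$, then \textup{(\ref{eqnPal})} holds.
\end{corollary}
\begin{proof}
By the theorem of Shioda and Tate, $E(\C(C'))\otimes\C$ is the quotient of $\NS(S')\otimes\C$ by the submodule $\C^2\oplus V$ spanned by the zero section, a fiber and the exceptional curves. It therefore embeds in $M=H^{1,1}(S')/(\C^2\oplus V)$. Proposition~\ref{prpWei} gives
\[ [M]=(c_E-d_E/6)[\C[G]]+[H^1(C',\C)]-2[\C], \]
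which is \cite[Theorem 4.4]{PalMW}. Triangulate $C$ with the branch points among the vertices, and lift the triangulation to $C'$. Counting cells gives $2[\C]-[H^1(C',\C)]=e[\C[G]]+[Z]$, where $Z$ is the permutation representation on the points above the branch points. Thus $M\oplus Z$ is free of rank $c_E-d_E/6-e$. As $\C[G]$ is semisimple, every submodule of this free module is also a quotient of it.
\end{proof}

\end{document}
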